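\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\hf}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\pf}{\medskip P r o o f.\ }
\newcommand{\done}{\hfill\rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{On an inverse problem for arbitrary Jacobi matrices\\
and all solutions of the Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doubly infinite Jacobi matrices are considered with no restriction on the
spectrum or on the growth of the entries. A linear integral equation is built
from the spectral measures of the two halves of the matrix and is shown to be
uniquely solvable. It produces every solution of every flow of the Toda
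hierarchy on every time interval. This gives the exact interval of existence,
and shows that a solvable Cauchy problem has only one solution if and only if
the initial matrix is essentially self-adjoint. We also prove that the flows
of degree $r$ preserve the growth condition $o(|k|^{1/r})$.
\end{abstract}

\head{Introduction}

{\bf 1.} \ In the variables $a_k=\dot x_k$, $b_k=e^{(x_{k+1}-x_k)/2}$ the Toda lattice
\[ \ddot x_k=e^{x_{k+1}-x_k}-e^{x_k-x_{k-1}},\qquad k\in\mathbf Z, \tag{0.1}\]
becomes an equation for the Jacobi matrix
\[ (Jy)_k=b_{k-1}y_{k-1}+a_ky_k+b_ky_{k+1},\qquad a_k\in\R,\quad b_k>0 . \]
It is the case $p(\lambda)=\lambda$ of the Toda hierarchy
\[ \dot J=BJ-JB,\qquad B_{jk}=\hf\,{\rm sign}(k-j)\,A_{jk},\qquad A=p(J), \tag{0.2}\]
where $p$ is a real polynomial of degree $r\ge1$. These are band matrices, so
(0.2) makes sense for arbitrary entries. A {\it solution} on an interval $I$
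is a family $J(t)$ with entries in $C^1(I)$ that satisfies (0.2) entrywise.
The interval $I$ contains $0$ and has positive length. It need not be open.

For bounded data the Cauchy problem has a unique bounded solution [3]. The
semi-infinite lattice is integrated by multiplying the spectral measure by
$e^{t\lambda}$ (Berezanski [4]; see [5] for unbounded examples with blow-up).
There is no such simple rule for the doubly infinite lattice; compare [6].
Kudryavtsev [1, Theorems 4 and 5] obtained a uniquely solvable linear integral
equation which contains $t$ explicitly and reconstructs $J$ from spectral
data, and applied it to (0.1) in [2]. He assumes that $J$ is bounded and
satisfies five conditions A)--E). They require, among other things, an isolated
interval of absolutely continuous spectrum of multiplicity two, on which the
arguments of the Weyl functions are H\"older continuous.

Zhang, Kotani and Xu [7] treated all bounded matrices by means of Toeplitz
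operators. Aggarwal [8, Proposition 4.7] solved (0.1) for entries of size
$O(|k|^\alpha)$, $\alpha<1$. Kotani, Xu and Zhang [9] constructed a solution
of (0.2) on $\R$ when the spectral measures of the two halves of $J$ satisfy
\[ \int e^{c|\lambda|^r}\,d(\rho_L+\rho_R)<\infty\quad\text{for all }c>0 . \tag{0.3}\]
For $r=1$, Zhang [10] proved that (0.3) is also necessary for the existence of
a solution on all of $\R$, and that this solution is unique and depends
continuously on the data.

\medskip

{\it Here the inverse problem is solved by a linear integral equation for
every Jacobi matrix, every $p$ and every interval $I$ on which a solution
exists. We find these intervals, and prove that the equation gives all the
solutions.}

\bigskip

{\bf 2. \ Notation.} \ Put $b=b_{-1}$. Let $J^R$ and $J^L$ be the parts of $J$
with indices $k\ge0$ and $k\le-1$. Let $P_k(\lambda)$, $Q_k(\lambda)$ solve
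$Jy=\lambda y$ with $P_0=Q_{-1}=1$, $P_{-1}=Q_0=0$. A {\it pair of spectral
measures} of $J$ is any pair $\rho=(\rho_L,\rho_R)$ of positive measures on
$\R$ such that
\[ \int\lambda^nd\rho_L=((J^L)^n)_{-1,-1},\qquad
   \int\lambda^nd\rho_R=((J^R)^n)_{00},\qquad n\ge0 . \]
We call $(b,\rho_L,\rho_R)$ {\it spectral data}. The Weyl functions are
$m^R(z)=\int(\lambda-z)^{-1}d\rho_R$ and $m^L(z)=\int(\lambda-z)^{-1}d\rho_L$.

We use the following classical facts [11, Chapters 1, 2, 4], stated for $J^R$.

\smallskip

(M1) A spectral measure exists, has infinite support and determines $J^R$.
Its orthonormal polynomials are $P_k$, $k\ge0$, and
\[ b\int\frac{P_k(z)-P_k(\lambda)}{z-\lambda}\,d\rho_R(\lambda)=-Q_k(z),\qquad k\ge0. \tag{0.4}\]

(M2) The measure is unique if and only if $J^R$ is essentially self-adjoint on
finitely supported sequences. In this case the polynomials are dense in
$L^2(\rho_R)$. A sufficient condition is
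$\int e^{\delta|\lambda|}d\rho_R<\infty$ for some $\delta>0$.

(M3) Otherwise $J^R$ has deficiency indices $(1,1)$, and its self-adjoint
extensions in $l^2$ have pairwise different spectral measures. Moreover,
$\sum_{k\ge0}P_k(\lambda)^2\le C_\varepsilon e^{\varepsilon|\lambda|}$ for every
$\varepsilon>0$ (M.~Riesz).

\smallskip

Since $J-J^L\oplus J^R$ is bounded, $J$ is essentially self-adjoint exactly
when the pair $\rho$ is unique. With each pair we associate the set
\[ I(\rho)=\Bigl\{t\in\R:\ \int\lambda^{2n}e^{-tp(\lambda)}d\rho_L
 +\int\lambda^{2n}e^{tp(\lambda)}d\rho_R<\infty\ \text{ for all }n\ge0\Bigr\}. \]
It is convex and contains $0$.

\bigskip

{\bf 3.} \ The principal result is the following.

\medskip

{\bf Theorem 4 (the main theorem).} {\it Let $J$ be any Jacobi matrix and $p$
any nonconstant real polynomial.

{\rm(a)} Let $\rho$ be a pair of spectral measures of $J$. For each
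$t\in I(\rho)$ the fundamental equation {\rm(1.6)} is uniquely solvable, and
{\rm(2.2)} defines a Jacobi matrix $J_\rho(t)$, with $J_\rho(0)=J$.

{\rm(b)} For every interval $I$, the map $\rho\mapsto J_\rho$ is a bijection
from the pairs with $I\subset I(\rho)$ onto the solutions of {\rm(0.2)} on $I$
with initial value $J$.

{\rm(c)} Suppose that a solution on $I$ exists. If $J$ is essentially
self-adjoint, the solution is unique. This is always so when $0$ is interior
to $I$. If $J$ is not essentially self-adjoint, there is a continuum of
solutions on $I$.}

\medskip

Thus for an essentially self-adjoint $J$ the set $I(\rho)$ is the exact
interval of existence, endpoints included. For bounded $J$ we have
$I(\rho)=\R$, and the inverse problem of [1] is solved without any of the
conditions A)--E), although with different data and a different equation.
Taking $I=\R$ shows that (0.3) is necessary and sufficient for global
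existence, and implies uniqueness, for every $r$. The sufficiency is due to
[9], and the case $r=1$ to [10].

Kotani, Xu and Zhang showed that $|a_k|+b_k=o(|k|^{1/r})$ implies (0.3), and
left open whether this growth condition persists [9, after Theorem 2].
Theorem 5 below proves that it does for all the flows (0.2).

\bigskip

{\bf 4.} \ Let us describe the method and its sources. For bounded $J$ one can
solve (0.2) by a QR factorization of $e^{tp(J)/2}$ (Symes [12]; Deift, Li and
Tomei [13]). In our setting this exponential need not be defined on the basis
vectors. We replace it by a two-point problem for $w'=tp(J)w$, in which the
right half of $w$ is given at $s=0$ and the left half at $s=1$. In Section 1
this problem is reduced to a convolution equation on a segment, of the kind
used by M.~G.~Krein in inverse problems. In Section 2 we solve it and construct
$J_\rho(t)$. At $t=0$ the construction is the classical orthogonalization of
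the powers of $\lambda$.

In Section 3 we start from an arbitrary solution. For $r=1$ the moment equation
of Lemma 3.1 appears in [10], where an a priori bound is derived from the
positivity of the even derivatives of a tau function. We use the positivity of
the even moments directly, which works for all $p$. The uniqueness proof
combines the transfer matrix of the flow (see Remling [14]) with a
Phragm\'en--Lindel\"of argument in the manner of Bennewitz [15]. Sections 4 and
5 contain the proofs of Theorems 4 and 5.

\head{1. Deduction of the fundamental equation}

Fix spectral data and $t\in I(\rho)$. We work with pairs $f=(f_L,f_R)$ of real
continuous functions of $\lambda$. We identify $f_L$ with $(f_L,0)$ and $f_R$
with $(0,f_R)$, and put $1_L=(1,0)$, $1_R=(0,1)$. Let
\[ \ip fg=\int f_Lg_L\,d\rho_L+\int f_Rg_R\,d\rho_R \]
whenever the integrals converge absolutely. This is the scalar product of
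$H=L^2(\rho_L)\oplus L^2(\rho_R)$. Let $\cP=\cP_L\oplus\cP_R$ be the space of
pairs of polynomials, and $E\subset\cP$ the $2r$-dimensional space of pairs of
degree less than $r$.

If all $\lambda^nf$ are integrable, define
\[ \Lambda f=\lambda f+b\ip f{1_R}1_L+b\ip f{1_L}1_R,\qquad
   \cA=p(\Lambda),\qquad V=\cA-p(\lambda). \tag{1.1}\]
The pairs $e_k=P_k1_R$ $(k\ge0)$ and $e_k=Q_k1_L$ $(k<0)$ are orthonormal, and
$\Lambda$ acts on them by the matrix $J$. We have
$\ip{\Lambda f}g=\ip f{\Lambda g}$ if all $\lambda^nf$, $\lambda^ng$,
$\lambda^nfg$ are integrable. The identity
$\Lambda^n-\lambda^n=\sum_{i<n}\Lambda^i(\Lambda-\lambda)\lambda^{n-1-i}$ shows
that $Vf$ is a finite sum of terms $\ip fg g'$ with fixed $g,g'\in E$.

Put $\omega_L=\max(1,e^{-tp})$ and $\omega_R=\max(1,e^{tp})$. Since
$t\in I(\rho)$, all $\lambda^n\omega$ are integrable. Denote by $\cW$ the space
of pairs $w(s)=w(s,\lambda)$, $0\le s\le1$, which are continuous in
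$(s,\lambda)$, obey
\[ |w_L(s)|\le C(1+|\lambda|)^N\omega_L^{1-s},\qquad
   |w_R(s)|\le C(1+|\lambda|)^N\omega_R^{s} \tag{1.2}\]
with some $C,N$, and satisfy, for every $\lambda$,
\[ \partial_sw=t\cA w=t(pw+Vw). \tag{1.3}\]
By dominated convergence $Vw\in C([0,1];E)$. The {\it boundary value} of $w$
is the pair $(w_L(1),w_R(0))$.

\medskip

{\bf Lemma 1.1.} {\it Let $w,\tilde w\in\cW$. Then $\Lambda w\in\cW$ and
\[ \ip{w(\hf)}{\tilde w(\hf)}=\ip{w(0)}{\tilde w(1)}. \tag{1.4}\]
If $w(\hf)=0$ in $H$, then $w(s)=0$ in $H$ for all $s$.}

\pf Both $\Lambda w$ and $\partial_sw$ obey bounds of the form (1.2). Hence
$\partial_s$ commutes with $\Lambda$, and $\Lambda w\in\cW$. The product
$w(s)\tilde w(1-s)$ and its $s$-derivative are bounded by
$C(1+|\lambda|)^N\omega$. Therefore
\[ \frac d{ds}\ip{w(s)}{\tilde w(1-s)}
 =t\ip{\cA w(s)}{\tilde w(1-s)}-t\ip{w(s)}{\cA\tilde w(1-s)}=0, \]
which gives (1.4).

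Let $w(\hf)=0$ in $H$. Then for $\rho$-almost all $\lambda$
\[ w(s)=t\int_{1/2}^se^{(s-\sigma)tp}\,Vw(\sigma)\,d\sigma . \]
Use this for $w_R$ when $s\ge\hf$ and for $w_L$ when $s\le\hf$, and use (1.2)
in the other two cases. We get $|w(s)|\le C(1+|\lambda|)^N\omega^{1/2}$ for all
$s$. So $\ip{w(s)}{w(s')}$ is a $C^1$ function on $[0,1]^2$. Its two partial
derivatives are equal, so it depends only on $s+s'$. Consequently $w(s_0)=0$
implies $\|w(\frac{s_0+s}2)\|^2=\ip{w(s_0)}{w(s)}=0$ for all $s\in[0,1]$.
Thus $w$ vanishes on $[\frac14,\frac34]$, then on $[\frac18,\frac78]$, and so
on. The endpoints follow by continuity. \done

For $f\in\cP$ and $u\in C([0,1];E)$ put
\[ \begin{aligned}
 w_L(s)&=e^{(s-1)tp}f_L-t\int_s^1e^{(s-\sigma)tp}u_L(\sigma)\,d\sigma,\\
 w_R(s)&=e^{stp}f_R+t\int_0^se^{(s-\sigma)tp}u_R(\sigma)\,d\sigma .
 \end{aligned} \tag{1.5}\]
The condition $u=Vw$ is the {\it fundamental equation}
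\[ u(s)-t\int_0^1K_t(s-\sigma)u(\sigma)\,d\sigma
   =V\bigl(e^{(s-1)tp}f_L+e^{stp}f_R\bigr),\qquad 0\le s\le1. \tag{1.6}\]
Its kernel is the $2r\times2r$ matrix function acting on $g\in E$ by
\[ K_t(s)g=V(e^{stp}g_R)\quad(s>0),\qquad K_t(s)g=-V(e^{stp}g_L)\quad(s<0). \]

{\bf Lemma 1.2.} {\it Formulas {\rm(1.5)} and $u=Vw$ give a one-to-one
correspondence between the solutions of {\rm(1.6)} and the elements of $\cW$
with boundary value $f$.}

\pf The pair (1.5) obeys (1.2). It is the only solution of
$\partial_sw=t(pw+u)$ with boundary value $f$. This equation coincides with
(1.3) exactly when $u=Vw$, if $t\ne0$. For $t=0$ both problems have the single
solution $w=f$, $u=Vf$. \done

\head{2. Solvability of the equation and reconstruction of the matrix}

{\bf Theorem 1.} {\it For every $t\in I(\rho)$ the operator on the left of
{\rm(1.6)} has a bounded inverse in $C([0,1];E)$.}

\pf The kernel is continuous except for a jump at $s=0$, so the integral
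operator is compact. Let $u$ solve the homogeneous equation. The corresponding
$w\in\cW$ has $w_R(0)=0$ and $w_L(1)=0$. By (1.4),
$\|w(\hf)\|^2=\ip{w(0)}{w(1)}=0$. Lemma 1.1 gives $u=Vw=0$, and the Fredholm
alternative applies. \done

Thus each $f\in\cP$ is the boundary value of exactly one $w\in\cW$. Define
\[ U_tf=w(\hf)\in H . \]
The map $U_t$ is injective, by Lemma 1.1 and because the measures have infinite
supports. By (1.4), $U_t\cP_L\perp U_t\cP_R$. Computing the boundary value of
$\Lambda w$ from (1.1), we find
\[ \Lambda U_tf=U_t(\lambda f)+b\ip{w(1)}{1_R}\,U_t1_L+b\ip{w(0)}{1_L}\,U_t1_R. \tag{2.1}\]

Apply the Gram--Schmidt process to $U_t(\lambda^n1_R)$, $n\ge0$, and call the
result $q_0,q_1,\dots$. In the same way obtain $q_{-1},q_{-2},\dots$ from
$U_t(\lambda^n1_L)$. The $q_k$, $k\in\mathbf Z$, form an orthonormal system
with linear span $U_t\cP$. The entries of $J_\rho(t)$ are defined by
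\[ a_k(t)=\ip{\Lambda q_k}{q_k},\qquad b_k(t)=\ip{\Lambda q_k}{q_{k+1}}. \tag{2.2}\]

{\bf Lemma 2.1.} {\it We have $b_k(t)>0$, and $\Lambda$ acts on the $q_k$ by
the matrix $J_\rho(t)$. Also $J_\rho(0)=J$.}

\pf Let $k\ge0$. By (2.1), $\Lambda q_k$ is a combination of
$q_{-1},\dots,q_{k+1}$, with a positive coefficient of $q_{k+1}$. For $k<0$ it
is a combination of $q_{k-1},\dots,q_0$, with a positive coefficient of
$q_{k-1}$. The matrix of $\Lambda$ is symmetric, hence tridiagonal, and
$b_k(t)>0$ for $k\ne-1$. For $f=1_R$ the coefficient of $U_t1_L$ in (2.1) is
$b\ip{w(1)}{w(0)}=b\|U_t1_R\|^2$. So
$b_{-1}(t)=b\|U_t1_L\|\,\|U_t1_R\|>0$. Finally, $U_0f=f$, and $q_k=e_k$ at
$t=0$. \done

In the rest of this section $I(\rho)\neq\{0\}$. Let $\Pi_L,\Pi_R$ be the
orthogonal projections of $U_t\cP$ onto $U_t\cP_L$ and $U_t\cP_R$.

\medskip

{\bf Lemma 2.2.} {\it For $f\in\cP$ and $n\ge0$ the map
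$t\mapsto\lambda^nU_tf\in H$ is of class $C^1$ on $I(\rho)$, and}
\[ \frac d{dt}U_tf=\hf(\Pi_R-\Pi_L)\cA U_tf. \tag{2.3}\]

\pf Let $t$ range over a segment $[t_1,t_2]\subset I(\rho)$. The weight
$\omega$ is at most the sum of the weights for $t_1$ and $t_2$. By dominated
convergence, the operator in (1.6) and the right-hand side are $C^1$ in $t$ in
norm. By Theorem 1 so is $u$. Now (1.5) shows that $w$ and $\dot w=\partial_tw$
obey (1.2) uniformly in $t$. This proves the first assertion, and we may
differentiate (1.3):
\[ \partial_s\dot w=t\cA\dot w+\cA w . \]
It follows that $y=\dot w+(c-s)\cA w\in\cW$ for each constant $c$. Note that
$\dot w$ has boundary value zero.

Let $f\in\cP_R$ and take $c=0$. Then $y_R(0)=0$, and
$y_L(1)=-(\cA w(1))_L=-(Vw(1))_L$ is a polynomial. So $y(\hf)\in U_t\cP_L$. If
$\tilde w\in\cW$ has its boundary value in $\cP_L$, then $\tilde w_R(0)=0$, and
(1.4) gives
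\[ \ip{\tilde w(\hf)}{y(\hf)}=\ip{\tilde w(0)}{y(1)}
  =-\ip{\tilde w(0)}{\cA w(1)}=-\ip{\tilde w(\hf)}{\cA U_tf}. \]
Hence $y(\hf)=-\Pi_L\cA U_tf$, which is (2.3). For $f\in\cP_L$ take $c=1$. Then
$y_L(1)=0$ and $y_R(0)=(\cA w(0))_R=(Vw(0))_R$. The same calculation gives
$y(\hf)=\Pi_R\cA U_tf$, which is again (2.3). \done

{\bf Theorem 2.} {\it The family $J_\rho(t)$ solves {\rm(0.2)} on $I(\rho)$.}

\pf Write $q_k=U_tf_k(t)$. The coefficients of the polynomial $f_k$ are $C^1$,
and
\[ \dot q_k=\hf(\Pi_R-\Pi_L)\cA q_k+U_t\dot f_k. \tag{2.4}\]
The last term is a combination of $q_0,\dots,q_k$ if $k\ge0$, and of
$q_k,\dots,q_{-1}$ if $k<0$. The matrix of $\cA$ in the system $q_k$ is
$A=p(J_\rho(t))$. Therefore $\ip{\dot q_k}{q_j}=B_{kj}$ in each of the cases
$0\le k<j$, \ $j<0\le k$, \ $j<k<0$. Both sides are skew-symmetric, so the
equality holds for all $j,k$. Thus $\dot q_k=\sum_jB_{kj}q_j$. Differentiating
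$J_{kl}=\ip{\Lambda q_k}{q_l}$, we obtain (0.2). \done

{\bf Remark.} For the lattice (0.1) we have $E=\R^2$. Put
$F_R(\tau)=\int e^{\tau\lambda}d\rho_R$, and define $F_L$ likewise. For
$f=\lambda^k1_R$ equation (1.6) reads
\[ \begin{aligned}
 u_L(s)-bt\int_0^sF_R(t(s-\sigma))\,u_R(\sigma)\,d\sigma&=bF_R^{(k)}(ts),\\
 u_R(s)+bt\int_s^1F_L(t(s-\sigma))\,u_L(\sigma)\,d\sigma&=0 .
 \end{aligned} \]
Let $D^R_k$ be the Gram determinant of $U_t(\lambda^n1_R)$, $0\le n<k$, with
$D^R_0=1$, and define $D^L_k$ likewise. Formula (2.4), with $f_k$ normalized to
be monic, gives $\frac d{dt}\ln(D^R_{k+1}/D^R_k)=a_k(t)$, and similarly on the
left. Hence, for $k\ge0$,
\[ x_k(t)=x_0(0)+\ln\frac{D^R_{k+1}}{D^R_k},\qquad
   x_{-1-k}(t)=x_{-1}(0)-\ln\frac{D^L_{k+1}}{D^L_k}. \]

\head{3. The spectral data of an arbitrary solution}

In this section $J(t)$ is any solution of (0.2) on $I$, and $b,A,B,P_k,Q_k$
refer to $J(t)$. Let $\rho_t$ be a spectral measure of $J^R(t)$, chosen
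arbitrarily for the moment. Its moments are $C^1$ functions of $t$. Constants
$C$ are uniform on compact subintervals of $I$. The reflection $k\mapsto-1-k$
interchanges the two halves and replaces $p$ by $-p$ in (0.2). So each
statement about the right half has a counterpart for the left one.

Put $v=b\sum_{j\ge0}A_{-1,j}P_j$, a polynomial of degree less than $r$, and
\[ N_t(\phi)=\iint\frac{\phi(\lambda)v(\mu)-\phi(\mu)v(\lambda)}{\lambda-\mu}
   \,d\rho_t(\lambda)\,d\rho_t(\mu). \]

{\bf Lemma 3.1.} {\it For every polynomial $\phi$,}
\[ \frac d{dt}\int\phi\,d\rho_t=\int(p-A_{00})\phi\,d\rho_t-N_t(\phi). \tag{3.1}\]

\pf Let $\phi_z(\lambda)=(z-\lambda)^{-1}$, and consider the Weyl solution
$\psi_k=Q_k(z)-bm^R(z)P_k(z)$. By (0.4),
\[ \psi_{-1}=1,\qquad \psi_k=b\int P_k\phi_z\,d\rho_t\quad(k\ge0). \]
Regard these as formal Laurent series in $1/z$. Then $\psi_k=O(z^{-k-1})$ for
$k\ge0$, by orthogonality. By (0.2), the sequence
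$\chi=\dot\psi-B\psi+(B\psi)_{-1}\psi$ satisfies $J\chi=z\chi$. Since
$\chi_{-1}=0$, we have $\chi_k=\chi_0P_k(z)$. As $k\to+\infty$ the degree of
$\chi_k$ tends to $-\infty$, while $\deg P_k=k$. So $\chi_0=0$, that is,
\[ \dot\psi_0=(B\psi)_0-(B\psi)_{-1}\psi_0. \tag{3.2}\]
From $A\psi=p(z)\psi$ we get
\[ (B\psi)_k=\hf(A_{kk}-p(z))\psi_k+\sum_{j>k}A_{kj}\psi_j. \tag{3.3}\]
In (0.2) we may replace $B$ by the lower triangular matrix $B-\hf A$, and this
gives $\dot b=\hf b(A_{00}-A_{-1,-1})$. Thus, with
$g=\sum_{j>0}A_{0j}P_j$, equation (3.2) is equivalent to
\[ \frac d{dt}\int\phi_z\,d\rho_t=\int g\phi_z\,d\rho_t
  -\iint\frac{\phi_z(\lambda)-\phi_z(\mu)}{\lambda-\mu}\,v(\lambda)\,d\rho_t(\lambda)\,d\rho_t(\mu). \]
By (0.4) the right-hand side equals
$\int\bigl(g+\sum_{j\ge0}A_{-1,j}Q_j\bigr)\phi_z\,d\rho_t-N_t(\phi_z)$.
We claim that
\[ \sum_{j\ge0}A_{0j}P_j(\lambda)+\sum_{j\ge0}A_{-1,j}Q_j(\lambda)=p(\lambda). \tag{3.4}\]
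Let $P^+,Q^+$ be the sequences $P,Q$ with the terms of negative index replaced
by zero, and let $\delta_k$ be the unit sequences. Then
$(J-\lambda)P^+=b\delta_{-1}$ and $(J-\lambda)Q^+=-b\delta_0$. Write
$A=p(\lambda)+S(J-\lambda)$, where $S$ is a polynomial in $J$ and hence
symmetric. The left side of (3.4) is
$(AP^+)_0+(AQ^+)_{-1}=p(\lambda)+bS_{0,-1}-bS_{-1,0}$, as claimed.

So (3.2) is equivalent to (3.1) for $\phi=\phi_z$. Comparing the coefficients
of $z^{-n-1}$ proves the lemma. \done

The calculation showing this last equivalence is equally valid when $z$ is a
nonreal number.

We need a bound for $N_t$. Suppose that $|\phi|\le\Phi$ and
\[ |\phi(\lambda)-\phi(\mu)|\le|\lambda-\mu|(1+|\lambda|)^{2r}(\Phi(\lambda)+\Phi(\mu))
   \quad\text{for }|\lambda-\mu|\le1. \tag{3.5}\]
Then the integrand of $N_t(\phi)$ is bounded by
$C\Phi(\lambda)(1+|\mu|)^{3r}+C\Phi(\mu)(1+|\lambda|)^{3r}$. For
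$|\lambda-\mu|>1$ this is immediate. For $|\lambda-\mu|\le1$ write the numerator
as $(\phi(\lambda)-\phi(\mu))v(\mu)-\phi(\mu)(v(\lambda)-v(\mu))$, and note
that $1+|\lambda|$ and $1+|\mu|$ are comparable. The moments of $\rho_t$ are
locally bounded in $t$, so
\[ |N_t(\phi)|\le C\int\Phi\,d\rho_t, \tag{3.6}\]
with $C$ independent of $\phi$ and $\Phi$.

\medskip

{\bf Lemma 3.2.} {\it Let $t_0$ be interior to $I$. There is $\delta>0$ such
that $\int e^{2\delta|\lambda|}d\rho_t$ is bounded for $t$ near $t_0$.}

\pf Put $\sigma_n(t)=\int p^nd\rho_t$. The function $\phi=p^n$ satisfies (3.5)
with $\Phi=C(|p|^n+n|p|^{n-1})$. Hence
\[ \dot\sigma_n=\sigma_{n+1}+\varepsilon_n,\qquad
   |\varepsilon_n|\le C\int(|p|^n+n|p|^{n-1})\,d\rho_t. \tag{3.7}\]
Here and below $C$ does not depend on $n$. Choose $[t_0-h,t_0+h]\subset I$ and
put $\eta=1-(t-t_0)^2/h^2$. Let $n\ge4$ be even. Two integrations by parts over
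this segment give
\[ \int\eta^n\sigma_n\,dt=\int\bigl((\eta^n)''\sigma_{n-2}
   +(\eta^n)'\varepsilon_{n-2}-\eta^n\varepsilon_{n-1}\bigr)\,dt. \]
Put $Z=\eta\sigma_n^{1/n}$. We have $\int|p|^jd\rho_t\le\sigma_n^{j/n}$ for
$j\le n$. Also $0\le\eta\le1$, $|(\eta^n)'|\le Cn\eta^{n-1}$ and
$|(\eta^n)''|\le Cn^2\eta^{n-2}$. Therefore
\[ \int Z^n\,dt\le C\int(Z^{n-1}+n^2Z^{n-2}+n^2Z^{n-3})\,dt. \]
By H\"older's inequality, the norm $y$ of $Z$ in $L^n(dt/2h)$ satisfies
$y^3\le C(y^2+n^2y+n^2)$. So $y\le Cn$.

On the segment $|t-t_0|\le h/2$ we have $\eta\ge3/4$, and thus
$\int\sigma_n\,dt\le(Cn)^n$ there. By (3.7),
$|\dot\sigma_n|\le Cn(1+\sigma_{n+2})$. Hence on this segment
\[ \max\sigma_n\le h^{-1}\int\sigma_n\,dt+\int|\dot\sigma_n|\,dt\le(Cn)^n . \]
It follows that $\int\cosh(cp)\,d\rho_t$ is bounded for small $c>0$. It remains
to note that $|\lambda|\le C(1+|p(\lambda)|)$. \done

By (M2), the measure $\rho_t$ is unique at interior points of $I$.

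\medskip

{\bf Lemma 3.3.} {\it These measures extend to a weakly continuous family of
spectral measures $\rho_t$, $t\in I$. For this family {\rm(3.1)} holds on $I$
for all Schwartz functions $\phi$ and for $\phi=\phi_z$, $z\notin\R$.}

\pf At interior points, weak continuity follows from uniqueness and the
continuity of the moments. Integrate (3.1) over a segment on which Lemma 3.2
applies, and consider both sides for $\phi=e^{\zeta\lambda}$. They are
holomorphic in the strip $|{\rm Re}\,\zeta|<\delta$, and by Lemma 3.1 they have
the same Taylor series at $0$. So (3.1) holds for $\phi=e^{i\xi\lambda}$,
$\xi\in\R$, in the interior of $I$.

For this $\phi$ the right-hand side of (3.1) is bounded by $C(1+|\xi|)$, by
(3.6). Thus the characteristic function of $\rho_t$ has a limit at any endpoint
belonging to $I$. All moments stay bounded there. So $\rho_t$ converges weakly
and with all its moments, and the limit is a spectral measure.

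By Fubini's theorem the integrated identity extends to
$\phi=\int e^{i\xi\lambda}\hat\phi(\xi)\,d\xi$ with
$\int(1+|\xi|)|\hat\phi|\,d\xi<\infty$. This class contains the functions
named in the lemma. For them the right-hand side of (3.1) is continuous on $I$,
since the integrands are continuous and polynomially bounded. \done

Together with its left counterpart, this family gives at $t=0$ a pair $\rho$ of
spectral measures of $J(0)$. We call it the {\it initial pair} of the solution.

\medskip

{\bf Theorem 3.} {\it Let $J(t)$ be a solution on $I$ with initial pair $\rho$.
Then $J(t)$ is essentially self-adjoint at interior points of $I$, and
$I\subset I(\rho)$. Two solutions on $I$ with the same initial matrix and the
same initial pair coincide.}

\pf 1. The first assertion follows from Lemma 3.2 and (M2). Fix $\tau\in I$ and
$n\ge0$. For $0<\varepsilon<1$ and $t$ between $0$ and $\tau$ put
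\[ \varphi_t(\lambda)=(1+\lambda^2)^n\exp\bigl((\tau-t)p(\lambda)-\varepsilon\lambda^{2r}\bigr),
   \qquad G(t)=\int\varphi_t\,d\rho_t . \]
Since $|e^x-e^y|\le|x-y|(e^x+e^y)$, the Schwartz function $\varphi_t$ satisfies
(3.5) with $\Phi=C\varphi_t$, where $C$ does not depend on $\varepsilon$. We
have $\partial_t\varphi_t=-p\varphi_t$. So (3.1) and (3.6) give
\[ |\dot G|=|A_{00}G+N_t(\varphi_t)|\le CG . \]
Hence $G(0)\le e^{C|\tau|}\int(1+\lambda^2)^nd\rho_\tau$. Letting
$\varepsilon\downarrow0$, we get $\int(1+\lambda^2)^ne^{\tau p}d\rho_R<\infty$.
With the reflected statement this means that $\tau\in I(\rho)$.

2. For nonreal $z$ put
\[ W(t,z)=\begin{pmatrix}1&-bm^L\\-bm^R&1\end{pmatrix},\qquad
 \mathcal B(t,z)=\begin{pmatrix}(BQ)_{-1}&(BP)_{-1}\\(BQ)_0&(BP)_0\end{pmatrix}, \]
with the Weyl functions of the measures from Lemma 3.3. By that lemma, (3.2)
holds for nonreal $z$. Together with its reflection and (3.3), it gives
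$\dot W=\mathcal BW-W\kappa$. Here $\kappa$ is diagonal, and
\[ \kappa=\hf\,{\rm diag}\bigl(A_{-1,-1}-p(z),\ p(z)-A_{00}\bigr)+O(1/|{\rm Im}\,z|) \]
locally uniformly in $t$. Let $\dot T=\mathcal BT$, $T(0,z)=1$. Since
$\mathcal B$ is polynomial in $z$, both $T$ and $T^{-1}$ are entire functions
of finite order. Also $T(t)W(0)=W(t)\exp\int_0^t\kappa$.

Mark the quantities of a second solution by a tilde. By assumption
$\tilde W(0)=W(0)$. So for fixed $t$
\[ \tilde TT^{-1}W=\tilde W\Delta,\qquad \Delta=\exp\int_0^t(\tilde\kappa-\kappa). \]
The terms $p(z)$ cancel in $\Delta$. Hence, as $|{\rm Im}\,z|\to\infty$, the
matrix $\Delta$ tends to a constant $D={\rm diag}(d_1,d_2)$ with $d_j>0$, while
$W$ and $\tilde W$ tend to the unit matrix. Thus $\tilde TT^{-1}\to D$ along
every nonreal ray from the origin. Such rays divide the plane into arbitrarily
narrow angles. The theorems of Phragm\'en--Lindel\"of and Liouville give
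$\tilde TT^{-1}\equiv D$.

The diagonal entries of $DW=\tilde W\Delta$ show that $\Delta=D$. The other
two entries give
\[ d_2\,b\,m^R=d_1\,\tilde b\,\tilde m^R,\qquad d_1\,b\,m^L=d_2\,\tilde b\,\tilde m^L . \]
All four Weyl functions are asymptotic to $-1/z$ on the imaginary axis.
Therefore $\tilde b=b$, $d_1=d_2$, $\tilde m^R=m^R$ and $\tilde m^L=m^L$. By
(M1), $\tilde J(t)=J(t)$. \done

\head{4. The main theorem}

{\bf Lemma 4.1.} {\it If $I\subset I(\rho)$, then the initial pair of the
solution $J_\rho$ on $I$ is $\rho$.}

\pf In the complexification of $H$ the operator $\Lambda$ is self-adjoint,
being a symmetric rank two perturbation of multiplication by $\lambda$. Let
$R(t,z)$ be the $2\times2$ matrix of $(\Lambda-z)^{-1}$ with respect to
$q_{-1}(t),q_0(t)$. It is continuous in $t$ by Lemma 2.2. For $t=0$ the
resolvent identity gives
\[ R(t,z)^{-1}=\begin{pmatrix}1/m^L(z)&b\\ b&1/m^R(z)\end{pmatrix}, \tag{4.1}\]
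with the Weyl functions of $\rho$.

If $t$ is interior to $I$, the closure of $J_\rho(t)$ is self-adjoint by
Theorem 3. The isometry $\delta_k\mapsto q_k(t)$ intertwines it with $\Lambda$,
and therefore intertwines their resolvents. So (4.1) holds for this $t$ too,
with the entry $b$ and the Weyl functions of $J_\rho(t)$. Letting $t\to0$, we
see that the initial pair has the same Weyl functions as $\rho$. \done

P r o o f \ o f \ T h e o r e m \ 4.\ Part (a) consists of Theorem 1 and Lemma
2.1. By Theorem 3, passing to the initial pair maps the solutions injectively
to the pairs with $I\subset I(\rho)$. By Theorem 2 and Lemma 4.1, the map
$\rho\mapsto J_\rho$ is a right inverse. This proves (b).

If $J$ is essentially self-adjoint, it has one pair $\rho$, and so there is at
most one solution. Suppose that it is not, and that a solution with initial
pair $\rho$ exists. By Theorem 3, $0$ is an endpoint of $I$. Using the
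reflection and the change $(t,p)\mapsto(-t,-p)$, we may assume that
$I\subset[0,\infty)$ and that (M3) applies to $J^R$.

Suppose that $p(\lambda)\to+\infty$ as $\lambda\to+\infty$. Since
$I\subset I(\rho)$, we have $\int_0^\infty e^{\delta\lambda}d\rho_R<\infty$ for
some $\delta>0$. For a polynomial $f$, the Cauchy--Schwarz inequality gives
$f(\lambda)^2\le\|f\|^2\sum_{k\ge0}P_k(\lambda)^2$. By (M3),
\[ \int\lambda f^2\,d\rho_R\le\|f\|^2\int_0^\infty\lambda\sum_{k\ge0}P_k(\lambda)^2\,d\rho_R
   \le C\|f\|^2 . \]
So $J^R$ is bounded above. Its deficiency indices are finite, so each of its
self-adjoint extensions in $l^2$ is bounded above. In the same way, each
extension is bounded below if $p(\lambda)\to+\infty$ as $\lambda\to-\infty$.

In all cases, therefore, $p$ is bounded above on the spectrum of each
extension. Its spectral measure $\rho_R'$ then satisfies
$I\subset I(\rho_L,\rho_R')$. By (M3) and (b), these measures give a continuum
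of solutions. \done

{\bf Examples.} Consider the lattice (0.1), with any bounded $J^L$ and any $b>0$.

1) Let $a_k=2k+1$ and $b_k=k+1$ for $k\ge0$. Then $d\rho_R=e^{-\lambda}d\lambda$
on $(0,\infty)$, and the solution exists exactly on $(-\infty,1)$.

2) Let $d\rho_R=c\,e^{-\lambda-\sqrt\lambda}d\lambda$ on $(0,\infty)$. The
solution exists exactly on $(-\infty,1]$. At $t=1$ every particle has a finite
position and velocity, and yet the motion cannot be continued.

3) The probability measures of Stieltjes,
\[ d\rho_R=c\,|\lambda|^{-\ln|\lambda|}\bigl(1+\theta\sin(2\pi\ln|\lambda|)\bigr)d\lambda,
   \qquad\lambda<0,\quad -1\le\theta\le1, \]
all have the same moments. They give different solutions on $[0,\infty)$ with
the same initial positions and velocities.

\head{5. Growth of the entries}

{\bf Theorem 5.} {\it If the initial entries satisfy
$|a_k|+b_k=O(|k|^{1/r})$, then {\rm(0.2)} has a unique solution near $t=0$. If
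$|a_k|+b_k=o(|k|^{1/r})$, the solution is global, and for all $t\in\R$ and
$\delta>0$
\[ \sqrt{a_k(t)^2+b_{k-1}(t)^2+b_k(t)^2}\le(1+o(1))
   \max_{|l-k|\le\delta|k|}(|a_l|+b_{l-1}+b_l) \tag{5.1}\]
as $|k|\to\infty$. In particular, the flow preserves the classes
$o(|k|^\alpha)$, $0<\alpha\le1/r$, and $O(|k|^\alpha)$, $0\le\alpha<1/r$.}

\pf We use the notation of Sections 1 and 2. The $j$-th column of $p(J)$ has
$l^1$-norm at most $\varepsilon(|j|+C_\varepsilon)$. This holds for some
$\varepsilon$ in the first case, and for every $\varepsilon>0$ in the second.
Hence $\|\cA^ne_j\|\le\prod_{l=0}^{n-1}\varepsilon(|j|+rl+C_\varepsilon)$. For
$\varepsilon r|t|<1$ the binomial series gives
\[ S_j:=\sum_{n\ge0}\frac{|t|^n}{n!}\|\cA^ne_j\|
   \le(1-\varepsilon r|t|)^{-(|j|+C_\varepsilon)/r}. \tag{5.2}\]
The same estimate for $p(J^R)$ and $p(J^L)$ shows that $e^{|tp|}$ is integrable
with respect to $\rho_R$ and $\rho_L$. So $I(\rho)$ contains a neighborhood of
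$0$ in the first case and equals $\R$ in the second. Theorem 4 gives existence
and uniqueness.

Consider the second case and fix $t$. By (5.2), $S_j\le e^{o(|j|)}$. By (M2),
the $e_j$ form a basis of $H$. Let $w\in\cW$ have the boundary value $f_k$, so
that $w(\hf)=q_k$. Since $2t\in I(\rho)$, each $\lambda^nw(s)$ is bounded in
$H$. The $n$-th derivative of $\ip{w(s)}{e_j}$ is $t^n\ip{w(s)}{\cA^ne_j}$.
Taylor's formula at $s=\hf$, where $\|w\|=1$, therefore gives
\[ |\ip{w(s)}{e_j}|\le S_j,\qquad 0\le s\le1. \tag{5.3}\]

Next, we have
\[ \ip{w(0)}{e_i}=0\quad(i>k),\qquad \ip{w(1)}{e_j}=0\quad(j<k). \tag{5.4}\]
Indeed, let $k\ge0$. Then $w_R(0)$ is a polynomial of degree $k$, and
$w_L(1)=0$. For $0\le j<k$, formula (1.4) gives
$\ip{e_j}{w(1)}=\ip{U_te_j}{q_k}=0$. The case $k<0$ is symmetric.

By Jensen's inequality, (1.4), Parseval's identity and (5.4),
\[ \|\Lambda q_k\|^{2m}\le\ip{q_k}{\Lambda^{2m}q_k}=\ip{w(0)}{\Lambda^{2m}w(1)}
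  =\sum_{i\le k\le j}\ip{w(0)}{e_i}\,(J^{2m})_{ij}\,\ip{w(1)}{e_j}. \]
Take $m=\lfloor\delta|k|/2\rfloor$, and let $M$ be the maximum in (5.1). The sum
has at most $(2m+1)^2$ nonzero terms. A path of length $2m$ from $i\le k$ to
$j\ge k$ passes through $k$, and so stays within distance $2m$ of $k$. Hence
$|(J^{2m})_{ij}|\le M^{2m}$. Together with (5.3) this gives
$\|\Lambda q_k\|^{2m}\le e^{o(|k|)}M^{2m}$. The left side of (5.1) equals
$\|\Lambda q_k\|$, so (5.1) follows on taking the root. \done

\head{REFERENCES}

\begin{flushleft}
1. {\it M.~Kudryavtsev,} On an inverse problem for finite-difference operators
of second order. arXiv:math/0110276 (2001).\\
2. {\it M.~Kudryavtsev,} Resolution of the Cauchy problem for the Toda lattice
with non-stabilized initial data. arXiv:math/0110293 (2001).\\
3. {\it G.~Teschl,} Jacobi operators and completely integrable nonlinear
lattices. Math. Surveys and Monographs, v.~72, AMS (2000).\\
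4. {\it Yu.M.~Berezanski,} The integration of semi-infinite Toda chain by means
of inverse spectral problem. Rep. Math. Phys. (1986), v.~24.\\
5. {\it E.K.~Ifantis and K.N.~Vlachou,} Exact solutions of the semi-infinite
Toda lattice with applications to the inverse spectral problem. Abstr. Appl.
Anal. (2004), no.~5, p.~435--451.\\
6. {\it Yu.M.~Berezansky,} Linearization of double-infinite Toda lattice by
means of inverse spectral problem. Methods Funct. Anal. Topology (2012), v.~18,
no.~1, p.~19--54.\\
7. {\it S.~Zhang, S.~Kotani and J.~Xu,} Construction of Toda flow via
Sato--Segal--Wilson theory. arXiv:2412.14463 (2024).\\
8. {\it A.~Aggarwal,} Asymptotic scattering relation for the Toda lattice.
arXiv:2503.08018 (2025).\\
9. {\it S.~Kotani, J.~Xu and S.~Zhang,} Toda flow with unbounded initial data.
arXiv:2604.05434 (2026).\\
10. {\it S.~Zhang,} Global well-posedness of the Toda lattice on an exact
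spectral phase space. arXiv:2607.11491 (2026).\\
11. {\it N.I.~Akhiezer,} The classical moment problem and some related
questions in analysis. Oliver and Boyd, Edinburgh (1965).\\
12. {\it W.W.~Symes,} The QR algorithm and scattering for the finite
nonperiodic Toda lattice. Physica D (1982), v.~4, p.~275--280.\\
13. {\it P.~Deift, L.C.~Li and C.~Tomei,} Toda flows with infinitely many
variables. J. Funct. Anal. (1985), v.~64, p.~358--402.\\
14. {\it C.~Remling,} Toda maps, cocycles, and canonical systems. J. Spectr.
Theory (2019), v.~9, p.~1327--1365.\\
15. {\it C.~Bennewitz,} A proof of the local Borg--Marchenko theorem. Comm.
Math. Phys. (2001), v.~218, p.~131--132.
\end{flushleft}

\end{document}
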